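\documentclass[12pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title{Near-Feasible Spanning Trees with Vertex Budgets:\\
Two Extra Edges Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimum spanning tree problem when each vertex pays for its edges out of a fixed budget.
Deciding whether all budgets can be met is NP-hard, so we ask by how many edges each budget must be exceeded if a tree of optimal cost is to be found in polynomial time.
One edge is enough for degree bounds, by a theorem of Singh and Lau, and for generalized assignment, by a theorem of Shmoys and Tardos.
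We show that the answer for general budgets is exactly two, unless $\mathrm{P}=\mathrm{NP}$.
Our algorithm returns a tree of at most the optimal cost in which every vertex is within its budget once its two heaviest edges are ignored.
This lowers the best known budget factor, due to Fukunaga and Nagamochi, from $4$ to $3$.
Conversely, for some constant $\delta>0$, it is NP-hard to come within a factor $1+\delta$ of the cost and a factor $2+\delta$ of the budgets.
The two classical one-edge guarantees therefore have no common generalization.
\end{abstract}

\section{Introduction}
This paper deals with network design when the links at a vertex consume different amounts of a limited resource.
A sensor spends more energy on a long link than on a short one, a router reserves more bandwidth for some neighbors than for others, and a machine needs more time for some jobs than for others.
We give every vertex a budget and every edge a weight at each of its ends.
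The task is to find a cheapest spanning tree in which the \emph{load} of each vertex, that is, the total weight of its edges, is within its budget.

Even feasibility is NP-hard, since the problem contains both the Hamiltonian path problem and bin packing.
The usual remedy is to let the budgets be exceeded slightly, and in two special cases the required excess is well understood.
When all weights are one, the budgets are degree bounds.
Following F\"urer and Raghavachari~\cite{FR} and Goemans~\cite{Goemans}, Singh and Lau~\cite{SL} find a tree of at most the optimal cost that exceeds each bound by at most one edge.
When jobs are to be attached to machines, we have the generalized assignment problem.
Following Lenstra, Shmoys, and Tardos~\cite{LST}, Shmoys and Tardos~\cite{ST} find an assignment of at most the optimal cost that exceeds each capacity by at most one job.

Less is known about the general problem.
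Ghodsi et al.~\cite{Ghodsi} minimize the maximum load for metric weights, without costs.
They give a $4.5$-approximation and show that every ratio below $2$ is NP-hard to achieve.
Fukunaga and Nagamochi~\cite{FN} allow arbitrary weights and costs.
They obtain a tree of at most the optimal cost whose loads are at most four times the budgets, which is, to our knowledge, the best previous bound.
These results leave open whether one extra edge suffices in general.
Such a guarantee would contain both classical theorems and would give the factor $2$.

We settle the number of extra edges: two suffice, and one does not unless $\mathrm{P}=\mathrm{NP}$.
The negative half is our main contribution.
It holds with equal budgets, with each edge having the same weight at both ends, and even if a slightly higher cost is allowed.

Simply superimposing a hard degree problem on a hard assignment problem does not obviously give this lower bound.
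Each of the two problems needs its extra edge only at some vertices, and an algorithm may try to keep those two sets of vertices apart.
We prevent this by hiding the vertices that are free of jobs.
The jobs are the hyperedges of a hypergraph, and the vertices that receive no job form an independent set.
The optimal tree uses an independent set containing almost all vertices, whereas an efficient algorithm cannot in general find one containing even a small fraction.
Almost every vertex therefore receives a light job, and such a vertex has no room for a second heavy edge.
The heavy edges must then solve an NP-hard problem almost exactly.

The positive half is a short application of iterative relaxation~\cite{SL}.
It uses the counting argument that Bansal, Khandekar, and Nagarajan~\cite{BKN} and Kir\'aly, Lau, and Singh~\cite{KLS} developed for unit weights.
We only observe that the quantity they count also controls weighted loads.
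As a consequence, the maximum load can be minimized within a factor of $3$ for arbitrary weights.
Our bounds are tight as numbers of edges but not as multiplicative factors, and we return to this point in the conclusion.

We mention some further related work.
Nutov~\cite{Nutov} gives constant-factor guarantees for directed networks with budgets on the outgoing arcs.
Our construction shows that, for arborescences, the factor must exceed $2$ even without costs.
Zenklusen~\cite{Zenklusen} generalizes degree bounds in another direction, by placing a matroid on the edges at each vertex.
Recent work on unit weights concerns running time~\cite{BFW} and the maximization version for forests~\cite{TTW}.
The hypergraphs in our reduction are a simplified form of those used by Dinur, Guruswami, Khot, and Regev~\cite{DGKR} for hypergraph vertex cover.

Section~\ref{sec:prelim} defines the model and its linear relaxation.
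Section~\ref{sec:hard} states the lower bound.
Section~\ref{sec:exposure} gives a condition under which a budget can be ignored, and Section~\ref{sec:alg} builds the algorithm on it and treats two variants.
Section~\ref{sec:concl} concludes.
The reductions are in the appendix.

\section{Preliminaries}\label{sec:prelim}
A \emph{network} consists of a connected graph $G=(V,E)$, a cost $c_e$ for each edge $e$, a budget $B_v$ for each vertex $v$, and a weight $w_v(e)$ for each edge $e$ and each end $v$ of $e$.
All of these numbers are nonnegative rationals.
The weights are \emph{symmetric} if every edge has the same weight at both ends.
Let $E_v$ be the set of edges at $v$ that have positive weight at $v$.
For $F\subseteq E$, write
\[
c(F)=\sum_{e\in F}c_e
\qquad\text{and}\qquad
w_v(F)=\sum_{e\in F\cap E_v}w_v(e).
\]
We call $w_v(F)$ the load of $v$.
A spanning tree $T$ is \emph{feasible} if $w_v(T)\le B_v$ for all $v$.
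When a feasible tree exists, $\OPT$ denotes the least cost of one.
An edge with $w_v(e)>B_v$ lies in no feasible tree, so we assume that there is no such edge.

\begin{definition}[$k$-feasibility]
A spanning tree $T$ is \emph{$k$-feasible} if, for every vertex $v$, there is a set $R\subseteq T\cap E_v$ with $|R|\le k$ and $w_v(T\setminus R)\le B_v$.
\end{definition}

In a $k$-feasible tree, the load of $v$ is at most $B_v$ plus $k$ times the largest weight at $v$.
In particular, it is at most $(k+1)B_v$.

For $F\subseteq E$ and $S\subseteq V$, let $F[S]$ be the set of edges of $F$ with both ends in $S$.
For a set $A\subseteq V$ of \emph{active} vertices, $\LP(F,A)$ is the following program in the variables $x\in\mathbb{R}^F_{\ge0}$:
\begin{align}
\text{minimize}\quad & \textstyle\sum_{e\in F}c_ex_e \notag\\
\text{subject to}\quad & x(F)=|V|-1, \label{eq:total}\\
& x(F[S])\le |S|-1 && (S\subseteq V,\ |S|\ge2), \label{eq:sub}\\
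& \textstyle\sum_{e\in F\cap E_v}w_v(e)x_e\le B_v && (v\in A). \label{eq:budget}
\end{align}
Constraints \eqref{eq:total} and \eqref{eq:sub} describe the spanning tree polytope of $(V,F)$~\cite{Edmonds}, and they imply $x_e\le1$.
An optimal extreme point can be computed in polynomial time.
We use the following standard bound on its support.

\begin{lemma}[\cite{Goemans,SL}]\label{lem:support}
An extreme point of $\LP(F,A)$ has at most $|V|-1+|A|$ positive coordinates.
\end{lemma}

Indeed, by uncrossing, the tight constraints among \eqref{eq:total} and \eqref{eq:sub}, restricted to the support, are spanned by those of a laminar family of sets of size at least two.
Such a family has at most $|V|-1$ members, and \eqref{eq:budget} contributes at most $|A|$ further constraints.

\section{Intractability of One Extra Edge}\label{sec:hard}
We begin with the local conflict on which the lower bound rests.

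\begin{example}
A vertex has budget $1$, two heavy edges $e$ and $f$ of weight $1$, and a light edge $g$ of weight $1/100$.
A feasible tree uses at most one of the three edges.
A $1$-feasible tree may use $\{e,f\}$, spending its allowance on a second heavy edge.
It may also use $\{e,g\}$, spending its allowance on a mixture of heavy and light edges.
It may not use $\{e,f,g\}$.
Thus a light edge, however small its weight, makes the bound of one heavy edge exact.
\end{example}

The next theorem forces this conflict at almost all of the relevant vertices.

\begin{theorem}\label{thm:hard}
There is a constant $\delta>0$ for which the following holds.
Consider networks with symmetric weights in $[0,1]$, costs in $\{0,1,2\}$, and all budgets equal to $1$.
Let $c^*$ be the cost of a minimum spanning tree when budgets are ignored.
It is NP-hard to distinguish between the following cases:
\begin{enumerate}
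\item[(i)] some feasible tree has cost $c^*$;
\item[(ii)] every spanning tree of cost at most $(1+\delta)c^*$ has a vertex of load greater than $2+\delta$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:hard}.

\begin{corollary}\label{cor:hard}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a $1$-feasible tree of cost at most $(1+\delta)\OPT$ in every network that has a feasible tree.
\end{corollary}

\begin{proof}
In case (i) we have $\OPT=c^*$, so such an algorithm returns a tree of cost at most $(1+\delta)c^*$ with all loads at most $2$.
In case (ii) no such tree exists.
Running the algorithm for its polynomial time bound and checking its output would distinguish the two cases.
\end{proof}

\section{A Sufficient Condition: Small Exposure}\label{sec:exposure}
When can an algorithm stop enforcing the budget of a vertex?
One could wait until few fractional edges remain there.
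However, an edge whose value is close to $1$ is almost paid for, and many such edges together do little harm.
We therefore measure only the unpaid part, as is done for unit weights in~\cite{BKN,KLS}.

\begin{definition}[Exposure]
Let $x\in[0,1]^E$ have support $F$.
The \emph{exposure} of a vertex $v$ under $x$ is
\[
\sigma_v(x)=\sum_{e\in F\cap E_v}(1-x_e).
\]
\end{definition}

\begin{theorem}\label{thm:exposure}
Let $k$ be a positive integer.
Suppose that $x$ has support $F$, satisfies \eqref{eq:budget} at $v$, and has $\sigma_v(x)\le k$.
Then every $S\subseteq F\cap E_v$ has a subset $R$ with $|R|\le k$ and $w_v(S\setminus R)\le B_v$.
\end{theorem}

\begin{proof}
If $|S|\le k$, take $R=S$.
Otherwise, let $R$ consist of $k$ heaviest edges of $S$.
The numbers $1-x_e$, for $e\in S$, lie in $[0,1]$ and have sum at most $k$.
Subject to these restrictions, a weighted sum is largest when the coefficient is $1$ on $R$ and $0$ elsewhere.
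Hence
\[
w_v(S)=\sum_{e\in S}w_v(e)x_e+\sum_{e\in S}w_v(e)(1-x_e)\le B_v+w_v(R). \qedhere
\]
\end{proof}

\begin{example}
A vertex with budget $1$ has one hundred edges of weight $1/198$ and value $0.99$, and one edge of weight $1$ and value $1/2$.
Its budget constraint is tight, and all $101$ edges are fractional.
Its exposure is nevertheless only $3/2$.
By Theorem~\ref{thm:exposure}, any subset of these edges is within the budget after at most two of them are ignored.
\end{example}

\section{Near-Feasible Algorithms}\label{sec:alg}
\subsection{Two Extra Edges}
Algorithm~\ref{alg:main} repeatedly solves the relaxation and releases a vertex of least exposure from its budget.
If $\LP(E,V)$ is infeasible, there is no feasible tree and nothing needs to be done.

\begin{algorithm}[h]
\caption{Release by exposure}\label{alg:main}
$F\leftarrow E$, $A\leftarrow V$\;
\While{$A\ne\emptyset$}{
compute an optimal extreme point $x$ of $\LP(F,A)$\;
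$F\leftarrow\{e\in F\mid x_e>0\}$\;
remove from $A$ a vertex $v\in A$ that minimizes $\sigma_v(x)$\;
}
\Return a minimum-cost spanning tree of $(V,F)$\;
\end{algorithm}

\begin{lemma}\label{lem:count}
In every iteration, the released vertex has exposure at most $2$.
\end{lemma}

\begin{proof}
Let $F$ be the support of $x$, and let $A$ be the active set before the release.
By \eqref{eq:total} and Lemma~\ref{lem:support},
\begin{equation}\label{eq:count}
\sum_{e\in F}(1-x_e)=|F|-(|V|-1)\le|A|.
\end{equation}
Each edge belongs to at most two of the sets $E_v$.
Thus $\sum_{v\in A}\sigma_v(x)\le2|A|$, and the least exposure is at most $2$.
\end{proof}

\begin{lemma}\label{lem:cost}
If $\LP(E,V)$ is feasible, the algorithm returns a spanning tree whose cost is at most the optimal value of $\LP(E,V)$.
\end{lemma}

\begin{proof}
The solution of one iteration remains feasible in the next, because we delete only edges of value zero and only remove constraints.
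The optimal values therefore never increase.
The last solution lies in the spanning tree polytope of the final graph $(V,F)$.
A minimum-cost spanning tree of that graph costs no more than this solution.
\end{proof}

Combining these lemmas gives the upper bound.

\begin{theorem}\label{thm:main}
For every network with a feasible tree, Algorithm~\ref{alg:main} finds in polynomial time a $2$-feasible tree of cost at most $\OPT$.
In particular, the load of each vertex $v$ is at most $3B_v$.
The same holds whenever $\LP(E,V)$ is feasible, with its optimal value in place of $\OPT$.
\end{theorem}

\begin{proof}
There are $|V|$ iterations, and Lemma~\ref{lem:cost} bounds the cost.
Fix a vertex $v$, and let $x$ be the solution in the iteration that releases it.
This solution satisfies the budget of $v$, and $\sigma_v(x)\le2$ by Lemma~\ref{lem:count}.
The output tree $T$ lies in the support of $x$.
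Theorem~\ref{thm:exposure}, applied to $S=T\cap E_v$, gives the required set $R$.
\end{proof}

By Corollary~\ref{cor:hard}, the number two is the best possible unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Minimizing the Maximum Load}
We next discard costs and budgets and minimize the largest load, as in~\cite{Ghodsi}.
No triangle inequality is needed.

\begin{theorem}
A spanning tree whose maximum load is at most three times the minimum possible can be found in polynomial time.
\end{theorem}

\begin{proof}
For each value $t$ that occurs as a weight, delete every edge that has weight greater than $t$ at some end.
If the remaining graph is connected, compute the least common budget $L_t$ for which the relaxation is feasible; this is again a linear program.
Run Algorithm~\ref{alg:main} with all budgets equal to $\max\{L_t,t\}$.
The resulting loads are at most $\max\{L_t,t\}+2t$.
Return the best of these trees.

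Let $L^*$ be the optimum, and let $t$ be the largest weight in an optimal tree.
Then $t\le L^*$ and $L_t\le L^*$, so the tree found for this $t$ has loads at most $3L^*$.
\end{proof}

\subsection{Two Variants}
First, suppose that every edge has positive weight at no more than one of its ends.
This is the situation in generalized assignment, where only the machines have budgets.
Here the one-edge guarantee of Shmoys and Tardos extends to arbitrary spanning trees.

\begin{theorem}
If the sets $E_v$ are pairwise disjoint and a feasible tree exists, Algorithm~\ref{alg:main} returns a $1$-feasible tree of cost at most $\OPT$.
\end{theorem}

\begin{proof}
Now \eqref{eq:count} gives $\sum_{v\in A}\sigma_v(x)\le|A|$, so every released vertex has exposure at most $1$.
Apply Theorem~\ref{thm:exposure} with $k=1$.
\end{proof}

Second, consider a directed graph with a root, and let the load of a vertex be the total weight of its outgoing arcs.
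Again each arc is charged to only one vertex.
However, the directions can do the work that the costs do in Theorem~\ref{thm:hard}, and the lower bound returns.

\begin{theorem}\label{thm:directed}
For some constant $\delta>0$, it is NP-hard to distinguish rooted directed graphs with arc weights in $[0,1]$ that have a spanning arborescence of maximum load at most $1$ from those in which every spanning arborescence has maximum load greater than $2+\delta$.
\end{theorem}

The proof is in Appendix~\ref{app:directed}.

\section{Conclusion}\label{sec:concl}
We determined by how many edges vertex budgets must be exceeded if a spanning tree of optimal cost is to be found efficiently.
Degree bounds and generalized assignment each need only one extra edge, while their common generalization needs exactly two unless $\mathrm{P}=\mathrm{NP}$.

Two questions remain.
We have not determined the best multiplicative factor at optimal cost, which lies between $2+\delta$ and $3$ for a very small constant $\delta$.
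Moreover, our undirected lower bound uses costs to prevent light edges from connecting distant parts of the network.
For undirected graphs without costs, a $2$-approximation of the maximum load is still possible.

\begin{thebibliography}{99}
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{Journal of the ACM}, 45(3), 1998.
\bibitem{BKN} N.~Bansal, R.~Khandekar, and V.~Nagarajan. Additive guarantees for degree-bounded directed network design. \emph{SIAM Journal on Computing}, 39(4), 2009.
\bibitem{BFW} S.~Bhattacharya, E.~Farokhnejad, and H.~Wang. Additive one approximation for minimum degree spanning tree: Breaking the $O(mn)$ time barrier. arXiv:2602.23448, 2026.
\bibitem{DGKR} I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM Journal on Computing}, 34(5), 2005.
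\bibitem{DS} I.~Dinur and S.~Safra. On the hardness of approximating minimum vertex cover. \emph{Annals of Mathematics}, 162(1), 2005.
\bibitem{Edmonds} J.~Edmonds. Matroids and the greedy algorithm. \emph{Mathematical Programming}, 1, 1971.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4), 1998.
\bibitem{FN} T.~Fukunaga and H.~Nagamochi. Network design with weighted degree constraints. \emph{Discrete Optimization}, 7(4), 2010.
\bibitem{FR} M.~F\"urer and B.~Raghavachari. Approximating the minimum-degree Steiner tree to within one of optimal. \emph{Journal of Algorithms}, 17(3), 1994.
\bibitem{Ghodsi} M.~Ghodsi, H.~Mahini, K.~Mirjalali, S.~Oveis Gharan, A.~S. Sayedi, and M.~Zadimoghaddam. Spanning trees with minimum weighted degrees. \emph{Information Processing Letters}, 104(3), 2007.
\bibitem{Goemans} M.~X. Goemans. Minimum bounded degree spanning trees. In \emph{Proceedings of FOCS}, 2006.
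\bibitem{KLS} T.~Kir\'aly, L.~C. Lau, and M.~Singh. Degree bounded matroids and submodular flows. \emph{Combinatorica}, 32(6), 2012.
\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming}, 46, 1990.
\bibitem{Nutov} Z.~Nutov. Approximating directed weighted-degree constrained networks. \emph{Theoretical Computer Science}, 412, 2011.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27(3), 1998.
\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62, 1993.
\bibitem{SL} M.~Singh and L.~C. Lau. Approximating minimum bounded degree spanning trees to within one of optimal. \emph{Journal of the ACM}, 62(1), 2015.
\bibitem{TTW} T.~Thiery, V.~Traub, and N.~Widmer. Approximation algorithms for maximum-weight degree-bounded forests. arXiv:2611.01875, 2026.
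\bibitem{Zenklusen} R.~Zenklusen. Matroidal degree-bounded minimum spanning trees. In \emph{Proceedings of SODA}, 2012.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}
Throughout, ``NP-hard to distinguish'' means that a polynomial-time reduction maps satisfiable instances of SAT to the first case and unsatisfiable ones to the second.
We use two published consequences of the PCP theorem~\cite{ALMSS}.

\medskip\noindent\textbf{Bounded-occurrence 3SAT}~\cite{Feige}.
There is a constant $\beta_0>0$ with the following property.
Among formulas with exactly three literals per clause and exactly five occurrences per variable, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a $\beta_0$ fraction of the clauses.

\medskip\noindent\textbf{Label Cover}~\cite{Raz,Feige}.
An instance is a bipartite graph with sides $Y$ and $U$, together with a map $\pi_{yu}\colon\Sigma\to\Sigma'$ for each edge $yu$.
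A labeling gives each $y\in Y$ a label $\ell_y\in\Sigma$ and each $u\in U$ a label $\ell_u\in\Sigma'$.
It satisfies $yu$ if $\pi_{yu}(\ell_y)=\ell_u$.
For every $\eta>0$, there are fixed alphabets $\Sigma,\Sigma'$ and a constant $d$ such that it is NP-hard to distinguish instances in which some labeling satisfies all edges from those in which every labeling satisfies at most an $\eta$ fraction.
This holds even if all degrees are at most $d$ and all vertices of $Y$ have the same positive degree.

\subsection{Two gap problems}
The first lemma is the usual reduction of the number of occurrences.

\begin{lemma}\label{lem:sat}
There is a constant $\beta\in(0,1]$ with the following property.
Among CNF formulas with $n$ variables and $m\ge n$ clauses in which every literal occurs at most twice, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least $\beta m$ clauses.
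\end{lemma}

\begin{proof}
Start with a bounded-occurrence formula that has $m_0$ clauses.
Replace the five occurrences of each variable by new variables $y_1,\dots,y_5$, and add the five clauses that express $y_1\to y_2\to\dots\to y_5\to y_1$.
Now $n=3m_0$, $m=4m_0$, and every literal occurs at most twice.
Satisfiability is preserved.

Given an assignment of the new formula that violates $t$ clauses, give each original variable the value of its first copy.
A variable whose copies disagree accounts for at least one violated implication and affects at most five original clauses.
Hence at most $5t$ original clauses are violated, and we may take $\beta=\beta_0/20$.
\end{proof}

For a hypergraph $(P,\mathcal J)$ with nonempty hyperedges, a \emph{cover} is a subset of $P$ that meets every hyperedge.
An \emph{independent set} is a subset that contains no hyperedge.
The \emph{degree} of a point is the number of hyperedges containing it.
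The next lemma is a weak form of the theorem of Dinur et al.~\cite{DGKR}, and it uses the biased long code of Dinur and Safra~\cite{DS}.
We include a proof because we need bounded degree.
The proof is short because we do not need small hyperedges.

\begin{lemma}\label{lem:hyper}
For every integer $q\ge2$, there is a constant $D\ge1$ such that, among hypergraphs $(P,\mathcal J)$ of maximum degree at most $D$ with $q$ dividing $|P|$, it is NP-hard to distinguish those with a cover of size $|P|/q$ from those in which every independent set has fewer than $|P|/q$ points.
\end{lemma}

\begin{proof}
Take a Label Cover instance with $\eta<1/(2q^2\ln 2q)$.
For $y\in Y$, let $P_y=\{y\}\times\{0,\dots,q-1\}^{\Sigma}$, and let $P=\bigcup_yP_y$.
A point $(y,a)$ \emph{accepts} a label $\ell$ if $a_\ell\ne0$.

For $u\in U$, let $P^u$ be the union of the sets $P_y$ over the neighbors $y$ of $u$.
Call $J\subseteq P^u$ \emph{consistent at $u$} if $u$ and its neighbors can be labeled so that all edges at $u$ are satisfied and every $(y,a)\in J$ accepts $\ell_y$.
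The hyperedges are the nonempty sets $J$ such that, for some $u$, $J$ is contained in $P^u$ and is not consistent at $u$.
Every point lies in at most $D=d\cdot2^{dq^{|\Sigma|}}$ hyperedges, and the construction takes polynomial time.

If a labeling satisfies all edges, the points $(y,a)$ with $a_{\ell_y}=0$ form a set of size $|P|/q$.
Any subset of $P^u$ that avoids this set is consistent at $u$, so the set is a cover.

Conversely, let $I$ be independent with $|I|\ge|P|/q$.
Call $y$ \emph{good} if $|I\cap P_y|\ge|P_y|/(2q)$.
At least a $1/(2q)$ fraction of $Y$ is good.
For a good $y$, let $Z_y$ be the set of labels accepted by all points of $I\cap P_y$.
The fraction of $P_y$ that accepts all of $Z_y$ is $(1-1/q)^{|Z_y|}$.
This fraction is at least $1/(2q)$, so $|Z_y|\le q\ln2q$.

Suppose that $u$ has a good neighbor.
Then $I\cap P^u$ is nonempty and is not a hyperedge, so it is consistent at $u$.
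Hence there is a label $\ell_u$ that lies in $\pi_{yu}(Z_y)$ for every good neighbor $y$ of $u$.
In particular, each $Z_y$ is nonempty.
Use these labels $\ell_u$, give each good $y$ a uniformly random label from $Z_y$, and label the remaining vertices arbitrarily.
Each edge at a good vertex is satisfied with probability at least $1/(q\ln2q)$.
Since the vertices of $Y$ have equal degrees, the expected fraction of satisfied edges is at least $1/(2q^2\ln2q)>\eta$.
\end{proof}

\subsection{The network}
Take $\beta$ from Lemma~\ref{lem:sat}, fix an integer $q>32/\beta$, and take $D$ from Lemma~\ref{lem:hyper}.
Put
\[
\delta=\frac{\beta}{5(8D+3)}<\frac1{2D}.
\]
Apply both reductions to the same instance of SAT.
We obtain a formula $\psi$ with $n$ variables and $m$ clauses, and a hypergraph $(P,\mathcal J)$.
Let $N=|P|$ and $M=N(n+m)/q\ge2$.

A \emph{slot} is a pair $s=(\lambda,i)$, where $\lambda$ is a literal and $i\in\{1,2\}$.
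There are $4n$ slots.
Assign the occurrences of each literal $\lambda$ in $\psi$ to distinct slots $(\lambda,i)$.
The network contains one copy of the formula for each point of $P$, and one copy of the hypergraph for each slot.
Its vertices are:
\begin{itemize}
\item a root $\rho$;
\item a \emph{hub} $(p,s)$ for each $p\in P$ and each slot $s$, also written $(p,\lambda,i)$;
\item a \emph{clause vertex} $(p,K)$ for each $p\in P$ and each clause $K$;
\item a \emph{job vertex} $(s,J)$ for each slot $s$ and each $J\in\mathcal J$.
\end{itemize}
All budgets are $1$.
The edges and their symmetric weights are listed in Table~\ref{tab:edges}.
For a point $p$ and a variable $y$, we call the two hubs $(p,y,1)$ and $(p,\bar y,1)$ a \emph{pair}.
There are $Nn$ pairs, and every edge of cost $1$ is incident with exactly one of them.
The switch and clause edges are called \emph{heavy}.

\begin{table}[ht]
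\centering
\caption{The edges, for all points $p$, literals $\lambda$, variables $y$, and clauses $K$.}\label{tab:edges}
\medskip
\begin{tabular}{l|l|c|c}
type & ends & cost & weight\\\hline
free & $\rho$ and $(p,\lambda,2)$ & $0$ & $0$\\
free & $(p,y,1)$ and $(p,\bar y,1)$ & $0$ & $0$\\
switch & $(p,\lambda,1)$ and $(p,\lambda,2)$ & $1$ & $1$\\
clause & $(p,K)$ and $(p,s)$, for each slot $s$ used by $K$ & $2$ & $1$\\
reserve & $\rho$ and $(p,y,1)$ & $1$ & $1/M$\\
reserve & $\rho$ and $(p,K)$ & $2$ & $1/M$\\
job & $(s,J)$ and $(p,s)$, whenever $p\in J$ & $2$ & $1/(2D)$
\end{tabular}
\end{table}

Let $Q$ be the set of clause and job vertices.
No edge joins two vertices of $Q$, and the edges of cost $2$ are exactly those incident with $Q$.
Given a spanning tree $T$, call a pair \emph{loose} if no edge of cost $1$ in $T$ is incident with it.

\begin{lemma}\label{lem:loose}
We have $c^*=Nn+2|Q|\le(8D+3)Nm$.
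Every spanning tree $T$ has at most $c(T)-c^*$ loose pairs.
\end{lemma}

\begin{proof}
Take all free edges, one edge of cost $1$ at each pair, and one edge at each vertex of $Q$.
This is a spanning tree of cost $Nn+2|Q|$.

Now let $T$ be any spanning tree, and let $t=\sum_{z\in Q}(\deg_T(z)-1)\ge0$.
The forest $T-Q$ has $|V|-|Q|$ vertices and $|V|-1-|Q|-t$ edges, so it has $t+1$ components.
Each loose pair is a union of components of $T-Q$, none of which contains $\rho$.
There are thus at most $t$ loose pairs, and
\[
c(T)\ge2(|Q|+t)+(Nn-t)=Nn+2|Q|+t.
\]
This proves the formula for $c^*$ and the bound on loose pairs.
Finally, $|\mathcal J|\le DN$ and $n\le m$ give $|Q|=Nm+4n|\mathcal J|\le(4D+1)Nm$.
\end{proof}

\subsection{The satisfiable case}
Fix a satisfying assignment of $\psi$ and a cover $C$ of size $N/q$.
Form a tree from all free edges and the following further edges.
\begin{itemize}
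\item For each $p\notin C$, take the switch edge of every false literal.
Join each clause vertex $(p,K)$ to the hub of one true literal occurrence in $K$.
\item For each $p\in C$, take all $n+m$ reserve edges of copy $p$.
\item Join each job vertex $(s,J)$ to one hub $(p,s)$ with $p\in J\cap C$.
\end{itemize}
This tree has the form described at the start of the proof of Lemma~\ref{lem:loose}, so its cost is $c^*$.

A hub with $p\notin C$ has no job edge and no reserve edge.
If its literal is false, its only heavy edge is the switch edge.
If its literal is true, it has no switch edge and at most one clause edge.
A hub with $p\in C$ has no heavy edge, at most $D$ job edges, and at most one reserve edge, so its load is at most $1/2+1/M\le1$.
The root has exactly $M$ reserve edges and load $1$.
The vertices of $Q$ are leaves.
Hence the tree is feasible, and case (i) holds.

\subsection{The unsatisfiable case}
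Now every assignment violates at least $\beta m$ clauses, and every independent set has fewer than $N/q$ points.
Suppose, for a contradiction, that a spanning tree $T$ has cost at most $(1+\delta)c^*$ and all loads at most $2+\delta$.

Call a hub \emph{doubled} if it has at least two heavy edges in $T$.
Since $\delta<1/(2D)$, a doubled hub has no job edge in $T$.
For each slot $s$, the points $p$ for which $(p,s)$ is doubled therefore form an independent set.
Indeed, if they contained a hyperedge $J$, the job vertex $(s,J)$ would be isolated in $T$.

Let $h$, $r$, and $g$ be the numbers of doubled hubs, reserve edges in $T$, and loose pairs, respectively.
The preceding paragraph, the load of the root, and Lemma~\ref{lem:loose} give
\begin{equation}\label{eq:three}
h\le\frac{4nN}{q}\le\frac{4Nm}{q},\qquad
r\le3M\le\frac{6Nm}{q},\qquad
g\le\delta c^*\le\frac{\beta Nm}{5}.
\end{equation}

We read an assignment from each copy $p$.
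If $T$ contains a switch edge of the variable $y$ in copy $p$, choose one such edge and make its literal false.
Otherwise, set $y$ arbitrarily.
Let $K$ be a clause that this assignment violates, and choose an edge of $T$ at $(p,K)$.
There are three cases.

\medskip\noindent\textbf{Case 1:} The edge is a reserve edge.
Charge $(p,K)$ to that edge.

\medskip\noindent\textbf{Case 2:} The edge leads to a hub $(p,\lambda,i)$, and $T$ contains a switch edge of the variable of $\lambda$ in copy $p$.
Since $K$ is violated, $\lambda$ is false, so the chosen switch edge is that of $\lambda$.
This switch edge is incident with $(p,\lambda,i)$, which is therefore doubled.
Charge $(p,K)$ to this hub.

\medskip\noindent\textbf{Case 3:} The edge leads to a hub $(p,\lambda,i)$, and $T$ contains no switch edge of the variable of $\lambda$ in copy $p$.
Then the pair of this variable is loose, or its reserve edge is in $T$.
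Charge $(p,K)$ to the loose pair or to the reserve edge, respectively.

\medskip
A hub is adjacent to at most one clause vertex, so a doubled hub is charged at most once.
A reserve edge at a clause vertex is also charged at most once.
A variable has exactly one false literal, and that literal occurs at most twice.
Hence a loose pair, or the reserve edge of a pair, is charged at most twice.
Summing over the $N$ copies and using \eqref{eq:three}, we obtain
\[
\beta Nm\le h+2r+2g\le\Bigl(\frac{16}{q}+\frac{2\beta}{5}\Bigr)Nm<\frac{9}{10}\beta Nm,
\]
a contradiction.
Thus case (ii) holds.
The network has polynomial size, and Theorem~\ref{thm:hard} follows. \qed

\section{Proof of Theorem~\ref{thm:directed}}\label{app:directed}
Keep the constants, the formula, the hypergraph, and the vertices of Appendix~\ref{app:hard}.
Add a \emph{center} $z_{p,y}$ for each point $p$ and each variable $y$.
For $\lambda\in\{y,\bar y\}$, include the following arcs:
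\begin{itemize}
\item arcs of weight $0$ from $\rho$ to $(p,\lambda,2)$, and from $z_{p,y}$ to $(p,\lambda,1)$;
\item heavy arcs of weight $1$ from $(p,\lambda,2)$ to $(p,\lambda,1)$, and from $(p,\lambda,1)$ to $z_{p,y}$.
\end{itemize}
Include reserve arcs of weight $1/M$ from $\rho$ to every center and every clause vertex.
Finally, direct all clause and job edges away from the hubs, keeping their weights.

In the satisfiable case, take all arcs from $\rho$ to the hubs $(p,\lambda,2)$.
For $p\notin C$ and each false literal $\lambda$, with variable $y$, take the path
\[
(p,\lambda,2)\to(p,\lambda,1)\to z_{p,y}\to(p,\bar\lambda,1).
\]
For $p\in C$, take the reserve arc into each center and both arcs out of it.
Attach the clause and job vertices as before.
The result is a spanning arborescence, and the same load calculation shows that all loads are at most $1$.

In the unsatisfiable case, suppose that a spanning arborescence has all loads at most $2+\delta$.
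Call a hub doubled if it has at least two outgoing arcs of weight $1$ in the arborescence.
The bounds on $h$ and $r$ in \eqref{eq:three} hold for the same reasons as before.

Consider a center $z_{p,y}$ that is not entered by its reserve arc.
Its parent is a hub $(p,\lambda,1)$ with $\lambda\in\{y,\bar y\}$.
The parent of that hub cannot be $z_{p,y}$, so it is $(p,\lambda,2)$.
Both hubs of $\lambda$ thus already have an outgoing heavy arc, and we make $\lambda$ false in copy $p$.
Variables whose centers are entered by reserve arcs are set arbitrarily.

Every violated clause now has a clause vertex that is entered by a reserve arc, from a doubled hub, or from the hub of a false literal whose center is entered by a reserve arc.
Charging as before gives
\[
\beta Nm\le h+2r\le\frac{16Nm}{q}<\beta Nm,
\]
a contradiction. \qed

\end{document}
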